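\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
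\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Incomplete eigenfunctions of the Fokker-Planck operator]{Incompleteness of the eigenfunctions of the Fokker-Planck operator with compact resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that compactness of the resolvent of the Fokker-Planck operator does not imply completeness of its eigenfunctions. In every dimension $n\geq3$ we construct a real-analytic confining potential, with bounded derivatives of order two and higher, for which the resolvent and the semigroup are compact while the closed span of the generalized eigenfunctions has infinite codimension. The kinetic Fokker-Planck equation then has nonzero solutions which decay faster than every exponential. The proof combines an index computation for a helical potential with an approximation argument of Runge type.
\end{abstract}

\maketitle

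\section{Introduction and main results}

Given a smooth real potential $V$ on $\R^n$, we consider in $L^2(\R^{2n})$ the Fokker-Planck operator
\begin{equation}\label{FP}
P=y\cdot\partial_x-\partial_xV(x)\cdot\partial_y-\Delta_y+\frac{\abs y^2}{4}-\frac n2 ,
\end{equation}
where $x$ is the position and $y$ the velocity. Much of its spectral theory has been guided by a comparison with the Witten Laplacian
\[
\Delta^{(0)}_{V/2}=-\Delta_x+\tfrac14\abs{\partial_xV}^2-\tfrac12\Delta_xV,
\]
and in particular by the conjecture of Helffer and Nier \cite[Conjecture 1.2]{HN} that the resolvents of the two operators are compact for the same potentials.

For the selfadjoint operator $\Delta^{(0)}_{V/2}$, a compact resolvent gives two things: a discrete spectrum, and a basis of eigenfunctions in which every solution of the evolution equation can be expanded. For $P$ it gives the first. This paper is about the second. Recall that a \emph{root vector}, or generalized eigenfunction, is a nonzero element of $\ker(P-\lambda)^m$ for some $\lambda\in\C$ and $m\geq1$.

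\begin{question}\label{Q}
Suppose that $P$ has a compact resolvent. Do its root vectors span a dense subspace of $L^2(\R^{2n})$?
\end{question}

The hypothesis has been verified for many potentials. After the work of H\'erau and Nier \cite{HerauNier} and of Helffer and Nier \cite{HN}, Li \cite{Li12,Li18} obtained criteria which involve only two derivatives of $V$. By \cite{Li18} it suffices that $\abs{\partial_xV}\to\infty$ and that the positive eigenvalues of the Hessian be $O\big((1+\abs{\partial_xV})^{4/3}\big)$. Ben Said \cite{BS1,BS2} treated degenerate polynomial and homogeneous potentials. We refer to \cite{ABL} for recent developments.

Much less is known about the conclusion. It holds when $V$ is a positive definite quadratic form, because $P$ then preserves the polynomial multiples of a Gaussian of each degree. In the physics literature, expansions in the biorthogonal eigenfunctions of $P$ and $P^*$ are a standard tool, and completeness is a working assumption \cite{Risken}. We know of no proof and no counterexample for a non-quadratic potential on $\R^n$. The classical completeness theorems \cite{GK} do not apply: the transport part of $P$ is not a small perturbation of the diffusion part, and the numerical range of $P$ lies in no proper sector. The question is delicate even for Schr\"odinger operators with complex potentials \cite{AH,Tumanov}.

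Compact operators with incomplete root vectors have long been known, see for instance \cite{Hamburger,DFP}. But $P$ has a great deal of structure. It generates a positive semigroup, it is unitarily equivalent to its adjoint, and its only free coefficient is a real function of $x$. We show that the answer to Question \ref{Q} is nevertheless negative. This happens for potentials with bounded Hessian, for which the compactness criteria above apply.

Throughout, $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L^2$, and $\Pi_\lambda$ is the Riesz projection of $P$ at an isolated eigenvalue $\lambda$.

\begin{theorem}\label{main}
Let $n\geq3$. There is a real-analytic potential $V$ on $\R^n$ such that
\begin{equation}\label{class}
\partial_x^\alpha V\in L^\infty\ \text{ for all }\abs\alpha\geq2,\qquad
\lim_{\abs x\to\infty}\abs{\partial_xV(x)}=\lim_{\abs x\to\infty}\frac{V(x)}{\abs x}=+\infty,
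\end{equation}
and such that the following hold.
\begin{enumerate}[(i)]
\item The operators $P$ and $\Delta^{(0)}_{V/2}$ have compact resolvents, and $e^{-tP}$ is compact for $t>0$.
\item The closed linear span of the root vectors of $P$ has infinite codimension in $L^2(\R^{2n})$.
\item There is $u\in L^2(\R^{2n})$ such that $\Pi_\lambda u=0$ for every eigenvalue $\lambda$, while $e^{-tP}u\neq0$ for every $t\geq0$. For every $A>0$ there is $C_A$ with $\norm{e^{-tP}u}\leq C_Ae^{-At}$ for all $t\geq 0$.
\end{enumerate}
\end{theorem}

By (iii), every term of the eigenfunction expansion of $e^{-tP}u$ is zero, although this solution never vanishes. So the expansion is false at every time, whatever method of summation is used. In terms of probability densities we obtain the following.

\begin{corollary}\label{cor}
Let $V$ be as in Theorem \ref{main} and let $\mathcal M=e^{-V(x)-\abs y^2/2}$. The equation
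\begin{equation}\label{kin}
\partial_tf+y\cdot\partial_xf-\partial_xV\cdot\partial_yf=\partial_y\cdot(\partial_yf+yf)
\end{equation}
has two solutions $f_\pm(t)$ which are probability densities in $L^2(\mathcal M^{-1}dx\,dy)$, are distinct for every $t\geq0$, and satisfy
\[
\lim_{t\to\infty}e^{At}\norm{f_+(t)-f_-(t)}_{L^1}=0\qquad\text{for every }A>0 .
\]
\end{corollary}

The first step of the proof is a phenomenon which has no counterpart for the Witten Laplacian either.

\begin{theorem}\label{disc}
Let $n\geq3$. There is a real-analytic potential $V$ on $\R^n$, with bounded derivatives of order two and higher and with $e^{-V}\in L^1$, such that every point of some open disc in $\C$ is an eigenvalue of $P$.
\end{theorem}

\begin{remark}
For $n=3$ the potential of Theorem \ref{main} has the form
\[
V(x)=U(x_1)+\tfrac12(x_2^2+x_3^2)+\vartheta(x_1)\,e^{-x_2^2-x_3^2}\,2\re\big(e^{-ikx_1}(x_2+ix_3)^3\big),
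\]
where $U$ is convex and $k$ is a constant. The amplitude $\vartheta$ can be taken as small as we wish in any given $C^m$ norm. So $V$ is a small perturbation of a convex potential with separated variables.
\end{remark}

\begin{remark}
The construction gives no lower bound for the rate at which $\abs{U'}$ tends to infinity, and one should think of this growth as extremely slow. We do not decide Question \ref{Q} for polynomial potentials, nor in dimensions $1$ and $2$.
\end{remark}

We now describe the method. Suppose first that $U'$ and $\vartheta$ are constant. Then $V$ is a tilted channel with a helical corrugation, invariant under the rotation of order three about the $x_1$-axis. We show that in a nontrivial symmetry sector of this rotation, a transverse oscillation drifts along the channel. As a result the dispersion curve opens into a parabola, and the operator on a half-infinite channel has nonzero Fredholm index on one side of it. This gives an open set of eigenvalues. Next we increase the tilt, a little at a time and farther and farther away. The open set of eigenvalues then moves to infinity, and in the limit the resolvent is compact. At each step a given combination of eigenfunctions can be approximated by eigenfunctions with larger eigenvalues. The limit of these approximations is orthogonal to all root vectors of $P^*$.

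Several ingredients are borrowed. The link between the winding of a symbol and a continuum of eigenvalues is classical for Wiener-Hopf operators \cite{BoSi,TE}, and is known in physics as the non-Hermitian skin effect \cite{HatanoNelson,OKSS}. Lemma \ref{runge} is the spanning property used by Cowen and Douglas \cite{CD}, and its iteration imitates the shifting of poles in Runge's theorem. What is new is that a conservative force can produce the winding, at arbitrarily large values of the spectral parameter, and that this destroys completeness.

Finally we comment on the return to equilibrium, which is the main motivation for proving compactness. Under \eqref{class}, solutions of \eqref{kin} converge exponentially fast, and finitely many eigenvalues describe them up to an error $O(e^{-At})$ for any given $A$. Theorem \ref{main} shows that this asymptotic expansion, even taken to all orders, need not determine the solution.

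\section{Proof of the main results}

We begin with notation and some facts used throughout. Theorem \ref{disc} is proved in Subsection \ref{s1}, and Theorem \ref{main} and Corollary \ref{cor} in Subsection \ref{s2}.

We write $P_V$ for the operator \eqref{FP} and set $\cU u(x,y)=u(x,-y)$. For smooth $V$ the closure of $P_V$ on $C_0^\infty$ is maximal accretive \cite[Proposition 5.5]{HN}. Its formal adjoint is $\cU P_V\cU$. Hence $P_V^*=\cU P_V\cU$, and the domain of $P_V$ consists of all $u\in L^2$ with $P_Vu\in L^2$ in the sense of distributions. On this domain
\begin{equation}\label{energy}
\norm{\partial_yu}^2+\tfrac14\norm{yu}^2=\re\langle P_Vu,u\rangle+\tfrac n2\norm u^2 .
\end{equation}

Unless stated otherwise we take $n=3$. We write $x=(s,x')$ and $y=(y_1,y')$, and put $\zeta=x_2+ix_3$, $\eta=y_2+iy_3$. The angular momentum $M$ is defined by
\[
e^{i\theta M}u(s,\zeta,y_1,\eta)=u(s,e^{i\theta}\zeta,y_1,e^{i\theta}\eta).
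\]
Let $\cH\subset L^2(\R^6)$ be the sum of the eigenspaces $\{M=m\}$ with $m\equiv1$ modulo $3$. All our potentials are invariant under $\zeta\mapsto e^{2\pi i/3}\zeta$, so that $\cH$ reduces $P_V$ and $\cU$. Kernels, inverses and indices always refer to the restrictions to $\cH$.

Let $Q$ be the operator with potential $\abs{x'}^2/2$, and let $\cD$ be its domain in $\cH$, with the norm $\norm u_\cD=\norm{(Q+1)u}\geq\norm u$. By \eqref{energy},
\begin{equation}\label{interp}
\norm{\partial_yu}^2+\tfrac14\norm{yu}^2\leq\tfrac32\norm u_\cD\norm u,\qquad
\norm{(P_V-P_{\tilde V})u}\leq2\norm{\partial_x(V-\tilde V)}_{L^\infty}\norm u_\cD .
\end{equation}
In particular $P_V$ has domain $\cD$ whenever $V-\abs{x'}^2/2$ has a bounded gradient.

\medskip\noindent\emph{The transverse operator.} Let $P'$ be the Fokker-Planck operator in the variables $(x',y')$ with potential $\abs{x'}^2/2$, and let $\fm=e^{-(\abs{x'}^2+\abs{y'}^2)/4}$. We have $L^2(\R^4)=\bigoplus_{N\geq0}\cE_N$, where $\cE_N$ is spanned by the Hermite functions of degree $N$. On $\cE_N$ the semigroup $e^{-tP'}$ is the $N$-th symmetric power of its restriction to $\cE_1$. There
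\[
P'(\zeta\fm)=\eta\fm,\qquad P'(\eta\fm)=(\eta-\zeta)\fm,
\]
and likewise for $\bar\zeta,\bar\eta$. So the eigenvalues on $\cE_1$ are $\mu=e^{i\pi/3}$ and $\bar\mu$, and the norm $q(t)$ of $e^{-tP'}$ on $\cE_1$ is less than $1$ for $t>0$. On $\cE_N$ the eigenvalues have real part $N/2$, and $e^{-tP'}$ has norm at most $q(t)^N$.

We set $\cE_{N,m}=\cE_N\cap\{M=m\}$, which is trivial unless $\abs m\leq N$. The eigenvalue $\mu$ is simple on $\cE_{1,1}$. With $\alpha=\mu-1=e^{2\pi i/3}$, the corresponding eigenfunctions of $P'$ and of its transpose are
\begin{equation}\label{ee}
e=(\eta+\alpha\zeta)\fm,\qquad e^\flat=(\alpha\bar\zeta-\bar\eta)\fm .
\end{equation}

\medskip\noindent\emph{The longitudinal operator.} For $F\in\R$ and $\xi\in\C$ consider in $L^2(\R_{y_1})$ the shifted oscillator
\[
H_F(\xi)=-\partial_{y_1}^2+\tfrac14y_1^2-\tfrac12+i\xi y_1-F\partial_{y_1}.
\]
Its eigenvalues $F^2/4+\xi^2+\ell$, $\ell=0,1,\dots$, are simple. For $\ell=0$ the eigenfunctions of $H_F(\xi)$ and of its transpose are $e^{-Fy_1/2}\varphi_\xi$ and $e^{Fy_1/2}\varphi_\xi$, where
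\[
\varphi_\xi=(2\pi)^{-1/4}e^{-(y_1+2i\xi)^2/4},\qquad\int\varphi_\xi^2\,dy_1=1 .
\]
For real $\xi$, Mehler's formula gives the following identity between Gaussian kernels, with $\tau=\tanh(t/2)$:
\begin{equation}\label{mehler}
e^{-tH_F(\xi)}=e^{-tF^2/4-\xi^2(t-2\tau)}\;e^{-(F/2+i\tau\xi)y_1}\,e^{-tH_0(0)}\,e^{(F/2-i\tau\xi)y_1}.
\end{equation}
Since $\varphi_\xi=e^{\xi^2-i\xi y_1}\varphi_0$ and $\int\varphi_0e^{-icy_1}e^{-tH_0(0)}e^{-icy_1}\varphi_0\,dy_1=e^{-c^2(1+e^{-t})}$, it follows that for real $\xi$ and $\kappa$
\begin{equation}\label{corr}
e^{t\xi^2}\int\varphi_\xi\,e^{-tH_0(\xi+\kappa)}\varphi_\xi\,dy_1=e^{-2\kappa\xi t-\kappa^2p(t)},\qquad p(t)=t-1+e^{-t}.
\end{equation}

\medskip\noindent\emph{The helical potentials.} For a constant $k\geq2$, to be fixed in Lemma \ref{band}, we put
\[
w=\zeta^3e^{-\abs\zeta^2},\qquad W=e^{-iks}w+e^{iks}\bar w,\qquad V_{F,\delta}=Fs+\tfrac12\abs{x'}^2+\delta W .
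\]
We write $P_{F,\delta}$ for the corresponding operator. We have $\cH=L^2(\R_s;\fh)$, where $\fh$ is the orthogonal sum of the blocks $L^2(\R_{y_1})\otimes\cE_{N,m}$ with $m\equiv1$ modulo $3$. The twisted Fourier transformation
\begin{equation}\label{twist}
u(s)=\frac1{\sqrt{2\pi}}\int_\R e^{i\xi s}e^{-iks(M-1)/3}\,\hat u(\xi)\,d\xi
\end{equation}
is unitary. It turns $P_{F,\delta}$ into the direct integral of the operators
\begin{equation}\label{fibre}
P_{F,\delta}(\xi)=\bigoplus_{N,m}\Big(H_F\big(\xi-\tfrac k3(m-1)\big)+P'\Big)+\delta(B_++B_-)
\end{equation}
in $\fh$, where
\[
B_+=ikw\,\partial_{y_1}-\partial_{x'}w\cdot\partial_{y'},\qquad B_-=-ik\bar w\,\partial_{y_1}-\partial_{x'}\bar w\cdot\partial_{y'} .
\]
Note that $B_\pm$ changes $m$ by $\pm3$. The identity \eqref{energy} also holds in each fibre, for real parameters. So the operators \eqref{fibre} have a common domain and form a holomorphic family of type (A) in $(\xi,F,\delta)$, in the sense of \cite{Kato}.

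Let $\mathcal C$ be the algebra of norm-continuous functions of $\xi\in\R$, with values in the compact operators on $\fh$, which vanish at infinity. For $K\in\mathcal C$ let $K(D_s)$ be the operator on $\cH$ which acts as $K(\xi)$ in the representation \eqref{twist}. Let $\one_\pm$ be the indicator function of $\{\pm s>0\}$. Finite sums of scalar functions times rank-one operators are dense in $\mathcal C$, and the twist commutes with functions of $s$. Hence, as in the scalar case, the operators $[\one_+,K(D_s)]$ and $f(s)K(D_s)$, $f\in C_0^\infty(\R)$, are compact.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item For $F,\delta\in\R$ and $z\in\C$ we have $P_{F,\delta}(\xi)-z=(1+K(\xi))(P_{0,0}(\xi)+1)$, where $K\in\mathcal C$ depends continuously on $(F,\delta,z)$. The operator $P_{F,\delta}-z:\cD\to\cH$ is invertible if and only if $P_{F,\delta}(\xi)-z$ is invertible for every real $\xi$.
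\item Multiplication by $f(s)$, $f\in C_0^\infty(\R)$, is compact from $\cD$ to $\cH$. If $b(x)$ is a bounded vector field with $\sup_{x'}\abs{b(s,x')}\to0$ as $\abs s\to\infty$, then $b\cdot\partial_y$ is compact from $\cD$ to $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mehler}, for $t>0$ the operator $e^{-tP_{0,0}(\xi)}$ is compact on each block, with norm at most
\[
q(t)^N\exp\Big(-\big(\xi-\tfrac k3(m-1)\big)^2(t-2\tau)\Big).
\]
Since $\abs m\leq N$, it is compact on $\fh$, and its norm tends to $0$ as $\abs\xi\to\infty$. Integrating against $e^{-t}dt$, we see that $G(\xi)=(P_{0,0}(\xi)+1)^{-1}$ has the same two properties. It is continuous in $\xi$ by the resolvent identity. The first inequality in \eqref{interp}, used in the fibres, transfers these properties to $\partial_yG(\xi)$. Thus
\[
K=\big(-F\partial_{y_1}+\delta(B_++B_-)-z-1\big)G\in\mathcal C ,
\]
and (a) follows.

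Next, $f(s)(Q+1)^{-1}=f(s)G(D_s)$ is compact. Multiplication by $f$ is bounded on $\cD$, because $[Q,f]=f'y_1$. By \eqref{interp}, the map $u\mapsto f\partial_yu$ is therefore compact from $\cD$ to $L^2$. Finally $b\cdot\partial_y$ is a norm limit of operators $b\cdot f\partial_y$.
\end{proof}

Let $\mathcal G$ be the group of functions $a=1+K$, $K\in\mathcal C$, such that $a(\xi)$ is invertible for all $\xi$. For $a\in\mathcal G$ put
\[
T(a)=\one_+a(D_s)+\one_- .
\]
The operators $T(a)T(\tilde a)-T(a\tilde a)$ are compact. So $T(a)$ is Fredholm, and $\iota(a)=\ind T(a)$ is additive under products and invariant under homotopies in $\mathcal G$. Suppose that $a=1+(\beta-1)\Pi$, where $\Pi$ is a constant projection of rank one and $\beta$ is a scalar function. Then, by the index theorem for scalar Wiener-Hopf operators \cite[Chapter 9]{BoSi}, $\iota(a)$ is equal up to sign to the winding number of $\beta$ about $0$.

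\subsection{Proof of Theorem \ref{disc}}\label{s1}

We first compute the drift produced by the corrugation. Put $\lambda_F=F^2/4+\mu$.

\begin{lemma}\label{band}
For every compact interval $I\subset\R$ there is $\delta_I>0$ with the following property. For $F\in I$ and complex $\xi,\delta$ with $\abs\xi\leq1/3$ and $\abs\delta\leq\delta_I$, the operator $P_{F,\delta}(\xi)$ has exactly one eigenvalue $\lambda(\xi)$ in the disc $\abs{z-\lambda_F}\leq1/4$. It is simple, depends analytically on the parameters, and satisfies
\begin{equation}\label{expan}
\lambda(\xi)=\lambda_F+\xi^2+\delta^2\lambda_2(\xi,F)+O(\delta^3).
\end{equation}
Moreover one can choose $k\geq2$ and $F_0\geq1$ such that
\begin{equation}\label{drift}
\im\partial_\xi\lambda_2(0,F)\neq0\qquad\text{for all }F\geq F_0 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $P_{F,0}(\xi)$ has a compact resolvent, and its eigenvalues are
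\begin{equation}\label{spec}
\tfrac14F^2+\big(\xi-\tfrac k3(m-1)\big)^2+\ell+\nu,\qquad\ell\geq0,\quad\nu\in\sigma(P'|_{\cE_{N,m}}).
\end{equation}
Only $N\geq1$ occurs in $\fh$, and $N=1$ forces $m=1$. For $\abs\xi\leq1/3$, the values with $N\geq2$ or $\ell\geq1$ have real part at least $F^2/4+8/9$. The remaining ones are $F^2/4+\xi^2+\bar\mu$ and the simple eigenvalue $\lambda_F+\xi^2$. So the first assertions follow from analytic perturbation theory \cite[Chapter VII]{Kato}. There is no term of order $\delta$ in \eqref{expan}, because $B_\pm$ changes $m$.

Let $\xi$ be real with $\abs\xi\leq1/3$, and put
\[
\Phi=e^{-Fy_1/2}\varphi_\xi\otimes e,\qquad\Phi^\flat=e^{Fy_1/2}\varphi_\xi\otimes e^\flat\Big/\int e^\flat e .
\]
The vectors $B_+\Phi$ and $B_-\Phi$ lie in the blocks $m=4$ and $m=-2$. There $e^{-tP_{F,0}(\xi)}$ is compact and the spectrum \eqref{spec} lies in $\re z\geq F^2/4+1$. So the resolvent at $\lambda_F+\xi^2$ is given on these blocks by a convergent Laplace integral. The second order perturbation formula then reads
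\[
\lambda_2(\xi,F)=-\sum_\pm\int_0^\infty e^{t(\lambda_F+\xi^2)}\Big(\int\Phi^\flat\,B_\mp\big(e^{-tH_F(\xi\mp k)}\otimes e^{-tP'}\big)B_\pm\Phi\Big)dt .
\]
Insert \eqref{mehler}, and commute the factors $e^{\pm Fy_1/2}$ with $B_+$ and $B_-$. These factors cancel, at the price of replacing $\partial_{y_1}$ by $\partial_{y_1}-F/2$. The factors $e^{\pm tF^2/4}$ cancel as well. Hence the integrand, and with it $\lambda_2(\xi,F)$, is a polynomial of degree at most two in $F$.

The terms of $B_+$ and $B_-$ which contain $F$ are now $-ikFw/2$ and $ikF\bar w/2$. By \eqref{corr}, the coefficient of $F^2$ in $\lambda_2(\xi,F)$ is therefore
\[
-\frac{k^2}4\sum_\pm\int_0^\infty e^{\pm2k\xi t-k^2p(t)}h_\pm(t)\,dt .
\]
Here, with the notation $[A]=\int e^\flat Ae\big/\int e^\flat e$,
\[
h_+(t)=\big[\bar w\,e^{-t(P'-\mu)}w\big],\qquad h_-(t)=\big[w\,e^{-t(P'-\mu)}\bar w\big].
\]
The function $we$ and the function $\bar we$ belong to the Schwartz class, so $h_\pm$ and their first two derivatives are $O(e^{t/2})$. Differentiating in $\xi$, we find that the coefficient of $F^2$ in $\partial_\xi\lambda_2(0,F)$ is
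\begin{equation}\label{ck}
c(k)=-\frac{k^3}2\int_0^\infty t\,e^{-k^2p(t)}\big(h_+(t)-h_-(t)\big)\,dt .
\end{equation}

Clearly $h_+(0)=h_-(0)$. Since $(P'-\mu)(we)=(y'\cdot\partial_{x'}w)e$, and likewise for $\bar w$, we have
\[
h_+'(0)-h_-'(0)=-\big[\,y'\cdot(\bar w\,\partial_{x'}w-w\,\partial_{x'}\bar w)\big]=-3\big[\,\abs\zeta^4e^{-2\abs\zeta^2}(\bar\zeta\eta-\zeta\bar\eta)\big].
\]
By \eqref{ee},
\[
e^\flat e=\big(\alpha^2\abs\zeta^2-\abs\eta^2+\alpha(\bar\zeta\eta-\zeta\bar\eta)\big)\fm^2 .
\]
Let $\mathbb E$ be the expectation for the standard Gaussian measure on $\R^4$, which is proportional to $\fm^2$. The mean of $e^\flat e/\fm^2$ is $2(\alpha^2-1)$, and the mean of $(\bar\zeta\eta-\zeta\bar\eta)^2$ with respect to $\eta$ is $-4\abs\zeta^2$. Terms which are odd in $\eta$ have mean zero. Since $\alpha/(\alpha^2-1)=1/(i\sqrt3)$, we obtain
\[
h_+'(0)-h_-'(0)=\frac{6\alpha}{\alpha^2-1}\,\mathbb E\big(\abs\zeta^6e^{-2\abs\zeta^2}\big)=-i\gamma,\qquad\gamma=2\sqrt3\;\mathbb E\big(\abs\zeta^6e^{-2\abs\zeta^2}\big)>0 .
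\]
Thus $h_+(t)-h_-(t)=-i\gamma t+O(t^2e^{t/2})$, independently of $k$.

We have $p(t)\sim t^2/2$ as $t\to0$, and $p(t)\geq\frac13\min(t,t^2)$. Substituting $t=r/k$ in \eqref{ck}, we get by dominated convergence
\[
\lim_{k\to\infty}c(k)=\frac{i\gamma}2\int_0^\infty r^2e^{-r^2/2}\,dr .
\]
Fix $k$ such that $\im c(k)>0$. Then $\im\partial_\xi\lambda_2(0,F)$ is a polynomial of degree exactly two in $F$, and \eqref{drift} follows.
\end{proof}

From now on $k$ and $F_0$ are fixed. The next lemma finds two points on opposite sides of the dispersion curve.

\begin{lemma}\label{wind}
There are continuous functions $\delta:[F_0,\infty)\to(0,1]$ and $z_1,z_2:[F_0,\infty)\to\C$, with $\abs{z_j(F)-\lambda_F}\leq1/8$, such that $P_{F,\delta(F)}(\xi)-z_j(F)$ is invertible for all real $\xi$ and $j=1,2$, and such that
\[
a(\xi)=\big(P_{F,\delta(F)}(\xi)-z_1(F)\big)\big(P_{F,\delta(F)}(\xi)-z_2(F)\big)^{-1}
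\]
satisfies $\iota(a)=\pm1$. The function $\delta$ may be taken below any given positive continuous function.
\end{lemma}

\begin{proof}
Let $F$ vary in a compact interval $I\subset[F_0,\infty)$, and let $\delta>0$ be small. All constants below depend only on $I$. We abbreviate $P(\xi)=P_{F,\delta}(\xi)$.

By \eqref{expan} and Cauchy's estimates, $\lambda''=2+O(\delta^2)$ in the complex disc $\abs\xi\leq1/4$. In this disc $\lambda'$ has a single zero,
\[
\xi_c=-\tfrac12\delta^2\partial_\xi\lambda_2(0,F)+O(\delta^3).
\]
By \eqref{drift}, $\xi_c$ is not real. We put $z_1=\lambda(\xi_c)=\lambda_F+O(\delta^2)$ and $z_2=z_1-\delta$. These points depend continuously on $(F,\delta)$. For real $\abs\xi\leq1/4$,
\begin{equation}\label{taylor}
\lambda(\xi)-z_1=(\xi-\xi_c)^2\big(1+O(\delta^2)\big)\neq0,\qquad
\lambda(\xi)-z_2=\delta+\xi^2+O(\delta^2).
\end{equation}
Hence $P(\xi)-z_j$ is invertible for these $\xi$. For real $\abs\xi\geq1/8$, the point $\lambda_F$ is not of the form \eqref{spec}. By Lemma \ref{basic}(a), the inverses $(P(\xi)-z_j)^{-1}$ then exist and are bounded, uniformly in these $\xi$ and in small $\delta$.

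Let $\Pi(\xi)$ be the Riesz projection associated with $\lambda(\xi)$. Let $\varrho:\R\to[0,1]$ be continuous, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. We write
\[
a=1-\delta\big(P(\xi)-z_2\big)^{-1}=1-\frac{\delta\varrho\,\Pi}{\lambda-z_2}-\delta S .
\]
Then $S\in\mathcal C$ is bounded uniformly in $\delta$, and $S\Pi=\Pi S=0$ for $\abs\xi\leq1/8$.

Replace $S$ by $tS$, where $0\leq t\leq1$. For $\abs\xi\geq1/8$ the resulting operator is $1+O(\delta)$. For $\abs\xi\leq1/8$ it is multiplication by $(\lambda-z_1)/(\lambda-z_2)\neq0$ on the range of $\Pi$, and $1+O(\delta)$ on the kernel of $\Pi$. So $a$ is homotopic in $\mathcal G$ to
\[
1+(\beta(\xi)-1)\Pi(\xi),\qquad\beta=1-\frac{\delta\varrho}{\lambda-z_2}.
\]
Replacing $\Pi(\xi)$ by $\Pi(t\xi)$, we deform this further to $1+(\beta(\xi)-1)\Pi(0)$.

It remains to find the winding number of $\beta$. For $\abs\xi\geq1/8$ we have $\beta=1+O(\delta)$. On $[-\frac18,\frac18]$ we have $\beta=(\lambda-z_1)/(\lambda-z_2)$. By \eqref{taylor}, the denominator stays in the right half-plane and its argument is $O(\delta^2)$ at both endpoints. The argument of the numerator varies by $\pm2\pi+O(\delta^2)$, because $\xi_c=O(\delta^2)$ is not real. So the winding number is $\pm1$.

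Finally we choose a positive continuous function $\delta(F)$ which is small enough on each of the intervals $[F_0+l,F_0+l+1]$, $l=0,1,\dots$
\end{proof}

For $F\geq F_0$ we set
\[
V_F^+=V_{F,\delta(F)},\qquad V_F^-=V_{-2F,0},
\]
and we denote by $P_F^\pm$ the corresponding operators. We say that a smooth potential $V$ is \emph{of type $F$} if it is invariant under $\zeta\mapsto e^{2\pi i/3}\zeta$, if $V-\abs{x'}^2/2$ has a bounded gradient, and if
\[
\sup_{x'}\abs{\partial_x(V-V_F^\pm)(s,x')}\to0\qquad\text{as }s\to\pm\infty .
\]

\begin{proposition}\label{index}
If $V$ is of type $F$ and both operators $P_F^\pm-z$ are invertible, then $P_V-z:\cD\to\cH$ is Fredholm. There is a continuous path $z(F)$, $F\geq F_0$, with $\abs{z(F)}\to\infty$ as $F\to\infty$, such that both $P_F^\pm-z(F)$ are invertible and
\[
\ind\big(P_V-z(F)\big)\geq1\qquad\text{for every $V$ of type $F$.}
\]
\end{proposition}

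\begin{proof}
By Lemma \ref{basic}(b), the operator $P_V-\one_+P_F^+-\one_-P_F^-$ is compact from $\cD$ to $\cH$. Hence, up to a compact operator,
\[
(P_V-z)(P_F^--z)^{-1}=T(a_{F,z}),\qquad a_{F,z}(\xi)=\big(P_F^+(\xi)-z\big)\big(P_F^-(\xi)-z\big)^{-1}.
\]
By Lemma \ref{basic}(a), $a_{F,z}$ belongs to $\mathcal G$ and depends continuously on $(F,z)$. So $P_V-z$ is Fredholm, with index $\iota(a_{F,z})$.

By \eqref{spec}, the spectrum of $P_F^-(\xi)$ lies in $\re z\geq F^2+\frac12$. Since $F\geq1$, it does not meet the segment joining the points $z_1(F)$ and $z_2(F)$ of Lemma \ref{wind}. With $a$ as in that lemma,
\[
a_{F,z_1}=a\cdot a_{F,z_2}\cdot\big(P_F^-(\xi)-z_2\big)\big(P_F^-(\xi)-z_1\big)^{-1},
\]
and the last factor is homotopic to $1$. Therefore $\iota(a_{F,z_1(F)})-\iota(a_{F,z_2(F)})=\pm1$. Both indices are independent of $F$, by continuity. So for one value of $j$ the index at $z_j(F)$ is a nonzero constant.

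If this constant is positive, we take $z(F)=z_j(F)$. If it is negative, we take $z(F)=\overline{z_j(F)}$. Indeed, the identity $P^*=\cU P\cU$ shows that the resolvent sets of $P_F^\pm$ are symmetric about the real axis, and that $\ind(P_V-\bar z)=-\ind(P_V-z)$.
\end{proof}

We shall use the real-analytic functions
\[
\chi(s)=\frac1{1+e^{-s}},\qquad\Lambda(s)=\log(1+e^s),\qquad\Lambda'=\chi .
\]

\begin{proof}[Proof of Theorem \ref{disc}]
The potential
\[
V=\tfrac12\abs{x'}^2+F_0\big(\Lambda(s)+2\Lambda(-s)\big)+\delta(F_0)\chi(s)W
\]
is of type $F_0$ and has the required regularity and growth. By Proposition \ref{index}, $P_V-z$ has positive index, and hence a nontrivial kernel, for all $z$ near $z(F_0)$. If $n>3$, we add $\abs{x''}^2/2$ to the potential, where $x''=(x_4,\dots,x_n)$, and we multiply the eigenfunctions by $e^{-(\abs{x''}^2+\abs{y''}^2)/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{s2}

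We first fix the sizes of the steps by which the tilt is increased. Put
\[
C(F)=\max_\pm\norm{(P_F^\pm-z(F))^{-1}}_{\cH\to\cD},
\]
which is a continuous function of $F$. Let $\Omega(F)$ be the open disc with centre $z(F)$ and radius $\min\{1,1/(2C(F))\}$. For $z\in\Omega(F)$ we have
\begin{equation}\label{resb}
\norm{(P_F^\pm-z)^{-1}}_{\cH\to\cD}\leq2C(F).
\end{equation}
So for $z\in\Omega(F)$ and $V$ of type $F$, the operator $P_V-z$ is Fredholm with index at least $1$.

Given a sequence $F_0<F_1<\cdots$, we write $\delta_j=\delta(F_j)$, $C_j=C(F_j)$ and $\Omega_j=\Omega(F_j)$, and we put $F_{-1}=\delta_{-1}=0$. For $L\geq0$ define
\[
Y_j^L=(F_j-F_{j-1})\big(\Lambda(s-L)+2\Lambda(-s-L)\big)+(\delta_j-\delta_{j-1})\chi(s-L)W .
\]
As $L\to\infty$, $\partial_xY_j^L$ tends to $0$ locally uniformly. Moreover
\[
\abs{\partial_xY_j^L}\leq2(F_j-F_{j-1})+\mathrm{const}\cdot\abs{\delta_j-\delta_{j-1}}\qquad\text{for all }L .
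\]
By uniform continuity on compact intervals, we can therefore choose the sequence, once and for all, so that $F_j\to\infty$ and, for all $j\geq0$,
\begin{equation}\label{steps}
F_{j+1}-F_j\leq1,\qquad\Omega_j\cap\Omega_{j+1}\neq\emptyset,\qquad\sup_L\norm{\partial_xY_{j+1}^L}_{L^\infty}\leq\frac1{16C_j}.
\end{equation}

A \emph{potential of stage $j$} is a function
\[
V_j=\tfrac12\abs{x'}^2+\sum_{l=0}^jY_l^{L_l},\qquad\text{where }L_0=0\text{ and }L_{l+1}\geq L_l+1 .
\]
It is of type $F_j$. Only the positions $L_l$ remain to be chosen. We need two lemmas. The first says that a distant step changes the kernels very little.

\begin{lemma}\label{stab}
Let $V_j$ be a potential of stage $j$, let $z\in\Omega_j$, and put $V^L=V_j+Y_{j+1}^L$ and $d=\dim\ker(P_{V_j}-z)$. Then $\dim\ker(P_{V^L}-z)\leq d$ for large $L$. If equality holds for all large $L$, then for each $\psi\in\ker(P_{V_j}-z)$ the distance in $\cH$ from $\psi$ to $\ker(P_{V^L}-z)$ tends to $0$ as $L\to\infty$.
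\end{lemma}

\begin{proof}
Let $\psi^L\in\ker(P_{V^L}-z)$ have norm one. By \eqref{energy}, $y\psi^L$ and $\partial_y\psi^L$ are bounded in $L^2$ uniformly in $L$. The equation then shows that $\psi^L$ is bounded in $\cD$.

Let $\theta$ be smooth, equal to $0$ for $s\leq1$ and to $1$ for $s\geq2$, and put $\theta_R(s)=\theta(s/R)$. For large $R$ we have $\abs{\partial_x(V_j-V_{F_j}^+)}\leq1/(16C_j)$ on the support of $\theta_R$. By \eqref{interp}, \eqref{resb} and \eqref{steps},
\[
\norm{\theta_R\psi^L}_\cD\leq2C_j\norm{(P_{F_j}^+-z)\theta_R\psi^L}\leq2C_j\Big(\norm{\theta_R'\,y_1\psi^L}+\frac1{4C_j}\norm{\theta_R\psi^L}_\cD\Big).
\]
So $\norm{\theta_R\psi^L}=O(1/R)$, uniformly in $L$. The same argument applies as $s\to-\infty$. By Lemma \ref{basic}(b), the family $(\psi^L)$ is relatively compact in $\cH$. Any limit point as $L\to\infty$ solves $(P_{V_j}-z)\psi=0$ in the sense of distributions.

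It follows that orthonormal families in $\ker(P_{V^L}-z)$ converge, along a subsequence of any sequence $L\to\infty$, to orthonormal families in $\ker(P_{V_j}-z)$. Both assertions follow.
\end{proof}

The second lemma allows us to move the eigenvalues.

\begin{lemma}\label{runge}
Let $V_j$ be a potential of stage $j$, and let $\Omega_j^\circ$ be the set of points of $\Omega_j$ at which $\dim\ker(P_{V_j}-z)$ takes its smallest value on $\Omega_j$. For every nonempty open set $O\subset\Omega_j$, the span of the kernels $\ker(P_{V_j}-z)$ with $z\in O\cap\Omega_j^\circ$ is dense in the span of those with $z\in\Omega_j^\circ$.
\end{lemma}

\begin{proof}
Near any point of $\Omega_j$, the Fredholm equation $(P_{V_j}-z)\psi=0$ reduces to a finite linear system with holomorphic coefficients. Hence $\Omega_j\setminus\Omega_j^\circ$ is discrete in $\Omega_j$, so that $\Omega_j^\circ$ is open and connected. Also, near each point of $\Omega_j^\circ$ the kernels have a basis which is holomorphic in $z$.

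Let $g$ be orthogonal to the kernels for $z\in O\cap\Omega_j^\circ$. Consider the set of points of $\Omega_j^\circ$ near which $g$ is orthogonal to the kernels. It is open and nonempty, and it is closed in $\Omega_j^\circ$ by the identity theorem. So it is all of $\Omega_j^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $n=3$ in the first four steps.

\medskip\noindent\emph{Step 1. The induction.} Let $d$ be the smallest value of $\dim\ker(P_{V_j}-z)$ over all $j\geq0$, all potentials $V_j$ of stage $j$ and all $z\in\Omega_j$. Since all the indices are positive, $d\geq1$. Fix $j_0$, $V_{j_0}$ and a point of $\Omega_{j_0}$ at which the minimum is attained. Let $u_{j_0}$ be a nonzero element of the corresponding kernel.

We construct, for $j\geq j_0$, potentials $V_j$ of stage $j$ and nonzero finite sums
\begin{equation}\label{uj}
u_j=\sum_i\psi_{j,i},\qquad\psi_{j,i}\in\ker(P_{V_j}-z_{j,i}),\quad z_{j,i}\in\Omega_j,\quad\dim\ker(P_{V_j}-z_{j,i})=d .
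\end{equation}
Suppose that this has been done up to the index $j$. Eigenvectors for distinct eigenvalues are linearly independent, so
\[
m_j:=\Big\Vert\sum_ie^{-jz_{j,i}}\psi_{j,i}\Big\Vert=\norm{e^{-jP_{V_j}}u_j}
\]
satisfies $0<m_j\leq\norm{u_j}$. Starting from $\eps_{j_0-1}=1$, we put
\begin{equation}\label{epsj}
\eps_j=\min\Big\{\frac{\eps_{j-1}}2,\ \frac{m_j}{8(j+1)}\Big\}.
\end{equation}

Apply Lemma \ref{runge} with $O=\Omega_j\cap\Omega_{j+1}$. It gives a finite sum $\sum_i\tilde\psi_i$ within distance $\eps_j/2$ of $u_j$, where $\tilde\psi_i\in\ker(P_{V_j}-\tilde z_i)$, $\tilde z_i\in O$, and each of these kernels has dimension $d$.

For $L\geq L_j+1$ the potential $V_j+Y_{j+1}^L$ is of stage $j+1$. Since $\tilde z_i\in\Omega_{j+1}$, its kernel at $\tilde z_i$ has dimension at least $d$, by the definition of $d$. By Lemma \ref{stab}, this dimension is exactly $d$ for large $L$, and the distance from $\tilde\psi_i$ to this kernel tends to $0$. So for $L=L_{j+1}$ large enough, and $V_{j+1}=V_j+Y_{j+1}^{L_{j+1}}$, we obtain $u_{j+1}$ of the form \eqref{uj} with
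\begin{equation}\label{close}
\norm{u_{j+1}-u_j}\leq\eps_j .
\end{equation}
In particular $u_{j+1}\neq0$. By dominated convergence, we can take $L_{j+1}$ so large that in addition
\begin{equation}\label{resid}
\sum_{l=j_0}^j\sum_i\big\Vert\partial_xY_{j+1}^{L_{j+1}}\cdot\partial_y\psi_{l,i}\big\Vert\leq\eps_j .
\end{equation}
This completes the induction.

\medskip\noindent\emph{Step 2. The limiting potential.} Put $V=\lim V_j=\abs{x'}^2/2+U(s)+\vartheta(s)W$, where
\begin{align*}
U&=\sum_{j\geq0}(F_j-F_{j-1})\big(\Lambda(s-L_j)+2\Lambda(-s-L_j)\big),\\
\vartheta&=\sum_{j\geq0}(\delta_j-\delta_{j-1})\chi(s-L_j)=\sum_{j\geq0}\delta_j\big(\chi(s-L_j)-\chi(s-L_{j+1})\big).
\end{align*}
The coefficients are bounded and $L_j\geq j$. So the series converge locally uniformly in the strip $\abs{\im s}<\pi$, and $V$ is real-analytic.

The derivatives of $\chi$ decay exponentially, and the $L_j$ are separated by at least $1$. Hence $U^{(m)}$ is bounded for $m\geq2$, and $\abs{\vartheta^{(m)}}\leq c_m\sup_j\delta_j$ for $m\geq0$. Finally $U$ is convex, and $U'(s)\to\pm\infty$ as $s\to\pm\infty$ because $F_j\to\infty$. This proves \eqref{class}.

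We now write $P=P_V$ for the operator on the whole of $L^2$. By \eqref{class}, the potential term of $\Delta^{(0)}_{V/2}$ tends to $+\infty$. So this operator has a compact resolvent, and so has $P$ by \cite[Theorem 1.2]{Li18}.

Since the Hessian is bounded, the short time regularization estimate of H\'erau \cite{Herau}, see also \cite[Appendix A.21]{Villani}, applies. It states that for $t>0$ the operators
\[
\big(\partial_x+\tfrac12\partial_xV\big)e^{-tP}\quad\text{and}\quad\big(\partial_y+\tfrac12y\big)e^{-tP}
\]
are bounded on $L^2$. Thus $e^{-tP}$ maps $L^2$ boundedly into the form domain of $\Delta^{(0)}_{V/2}-\Delta_y+\abs y^2/4$, which is compactly embedded in $L^2$. This proves (i).

\medskip\noindent\emph{Step 3. The limiting vector.} By \eqref{epsj} and \eqref{close}, $u_j$ converges to some $u$, and $\norm{u-u_j}\leq2\eps_j$. In the sense of distributions,
\[
(P-z_{j,i})\psi_{j,i}=r_{j,i}:=-\sum_{l\geq j}\partial_xY_{l+1}^{L_{l+1}}\cdot\partial_y\psi_{j,i}.
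\]
By \eqref{resid},
\begin{equation}\label{rsum}
\sum_i\norm{r_{j,i}}\leq2\eps_j\leq1 .
\end{equation}
In particular $\psi_{j,i}$ belongs to the domain of $P$.

Let $\phi$ be a root vector of $P^*$, and let $E$ be the finite-dimensional root space which contains it. For large $\abs z$ the vector $\phi_z=(P^*|_E-\bar z)^{-1}\phi$ is defined, and $\norm{\phi_z}\leq C_\phi/\abs z$. For large $j$ we therefore have $\langle\psi_{j,i},\phi\rangle=\langle r_{j,i},\phi_{z_{j,i}}\rangle$. By \eqref{rsum},
\[
\abs{\langle u_j,\phi\rangle}\leq\frac{C_\phi}{\abs{z(F_j)}-1}\longrightarrow0\qquad\text{as }j\to\infty .
\]
So $u$ is orthogonal to every root vector of $P^*$.

Next, $\re z_{j,i}\geq0$, since $P_{V_j}$ is accretive. Duhamel's formula gives
\[
\norm{e^{-tP}\psi_{j,i}-e^{-tz_{j,i}}\psi_{j,i}}\leq t\norm{r_{j,i}} .
\]
Taking $t=j$ and using \eqref{epsj} and \eqref{rsum}, we get
\[
\norm{e^{-jP}u}\geq m_j-2\eps_j-2j\eps_j\geq\tfrac34m_j>0 .
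\]
This holds for all $j\geq j_0$. Hence $e^{-tP}u\neq0$ for every $t\geq0$.

\medskip\noindent\emph{Step 4. Conclusion for $n=3$.} Let $\mathcal N$ be the orthogonal complement of the root vectors of $P^*$. It is the intersection of the kernels of all the projections $\Pi_\lambda$. Hence it is invariant under $e^{-tP}$ and contains no eigenvector of $P$. By Step 3, it contains $u\neq0$.

A nonzero finite-dimensional subspace which is invariant under the semigroup contains an eigenvector of $P$. This has two consequences. First, $\mathcal N$ is infinite-dimensional. Since $\cU$ maps the root vectors of $P^*$ onto those of $P$, we obtain (ii). Second, the compact operator $e^{-P}|_{\mathcal N}$ has no nonzero eigenvalue, because the corresponding eigenspace would be such a subspace. So its spectral radius is zero, and
\[
\norm{e^{-tP}|_{\mathcal N}}\leq C_Ae^{-At}\qquad\text{for every }A>0 .
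\]
This proves (iii).

\medskip\noindent\emph{Step 5. Higher dimensions.} For $n>3$ we add $\abs{x''}^2/2$ to $V$, where $x''=(x_4,\dots,x_n)$. We multiply $u$, $\psi_{j,i}$ and $r_{j,i}$ by the normalized Gaussian $c\,e^{-(\abs{x''}^2+\abs{y''}^2)/4}$. Then \eqref{class} still holds, as do the equations $(P-z_{j,i})\psi_{j,i}=r_{j,i}$ and all the norm bounds. The proof of (i) and Steps 3 and 4 apply without change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $f=\mathcal M^{1/2}v$ solves \eqref{kin} if and only if $\partial_tv+Pv=0$. This evolution preserves the positivity and the total mass of $f$.

Since $P$ has real coefficients, $\mathcal N$ contains the real and imaginary parts of $u$. At least one of them, which we call $v$, satisfies $e^{-tP}v\neq0$ for all $t$. As $P^*\mathcal M^{1/2}=0$, we have $\int\mathcal M^{1/2}v=0$. So, if $v_\pm$ are the positive and negative parts of $v$, there is a single constant $c>0$ for which both
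\[
f_\pm(t)=c\,\mathcal M^{1/2}e^{-tP}v_\pm
\]
are probability densities. Their difference $c\,\mathcal M^{1/2}e^{-tP}v$ is nonzero for every $t$. Its $L^1$ norm is at most $c\norm{\mathcal M^{1/2}}\,\norm{e^{-tP}v}$, which decays faster than every exponential by Step 4.
\end{proof}

\end{document}
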